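\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathscr E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\nr}[1]{\lVert #1\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bd}{{\partial\omega}}
\newcommand{\heat}{{\mathrm{heat}}}
\newcommand{\stepp}{\noindent$\bullet$\quad}

\title[Local energy decay in a dissipative wave guide]
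{An elementary proof of local energy decay in a dissipative wave guide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Royer's local energy decay, at rate $t^{-d/2-1}$
with weights of order $\delta>\frac d2+1$, for the wave equation on
$\R^d\times\omega$ with damping at the boundary. It uses one deformation of
contour in the longitudinal frequency and the Rellich identity on the section,
and no microlocal analysis. The original statement needs a correction. If the
data are measured only by their weighted energy, the estimate holds if and only
if $\delta>\frac d2+2$. If they are measured in the full weighted Sobolev norm,
it holds for all $\delta>\frac d2+1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Fix $d,n\geq1$, a constant $a>0$ and a bounded connected open set
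$\omega\subset\R^n$ with smooth boundary. Points of $\Omega=\R^d\times\omega$
are written $(x,y)$. We study the finite energy solutions of
\begin{equation}\label{wave}
\begin{cases}
\partial_t^2u-\Delta u=0&\text{on }\R_+\times\Omega,\\
\partial_\nu u+a\partial_tu=0&\text{on }\R_+\times\partial\Omega,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1)&\text{on }\Omega.
\end{cases}
\end{equation}
We write $U_0=(u_0,u_1)$, $U(t)=(u(t),\partial_tu(t))$,
$\jb x=(1+\abs x^2)^{1/2}$ and
\[
D(u,v)=(\nabla u,v),\qquad
\nr U_{\EE^\delta}=\nr{\jb x^\delta DU}_{L^2(\Omega)} .
\]
The data are taken in $\HH^\delta=H^{1,\delta}(\Omega)\times L^{2,\delta}(\Omega)$,
whose norm is given by
$\nr{U_0}_{\HH^\delta}^2=\nr{U_0}_{\EE^\delta}^2+\nr{\jb x^\delta u_0}^2_{L^2(\Omega)}$.
The index $\delta$ is omitted when it is $0$.

\subsection{Local energy decay}

In a bounded domain, boundary damping makes the energy decay exponentially
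under the geometric control condition \cite{BLR}. In $\Omega$ the rays parallel
to the boundary are never damped, and the global energy has no uniform rate of
decay (see \cite{Wang} for rates with loss of regularity in a related problem
with star-shaped section). For the local energy, the main theorem of Royer
\cite[Theorem 1.1]{Royer}\footnote{Statements and numbers quoted from
\cite{Royer} are those of the arXiv version of January 2016.} states that
\begin{equation}\label{royer}
\forall U_0\in\HH^\delta,\ \forall t\geq0,\qquad
\nr{U(t)}_{\EE^{-\delta}}\leq C\jb t^{-\frac d2-1}\nr{U_0}_{\EE^\delta}
\end{equation}
as soon as $\delta>\frac d2+1$. The aim of this paper is a simple proof of this
result. As written, however, \eqref{royer} is false for
$\frac d2+1<\delta\leq\frac d2+2$, where a term of order zero in $u_0$ is missing
on the right. We prove the estimate with this term in the whole range, and
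without it whenever it is true.

\begin{theorem}[Local energy decay]\label{th-main}
Let $\delta>\frac d2+1$. There is $C\geq0$ such that for $U_0\in\HH^\delta$ and
$t\geq0$
\begin{equation}\label{main}
\nr{U(t)}_{\EE^{-\delta}}\leq C\jb t^{-\frac d2-1}
\Big(\nr{U_0}_{\EE^\delta}+\int_\Omega\abs x\,\abs{u_0}\Big).
\end{equation}
In particular
$\nr{U(t)}_{\EE^{-\delta}}\lesssim\jb t^{-\frac d2-1}\nr{U_0}_{\HH^\delta}$ for
every $\delta>\frac d2+1$, and \eqref{royer} holds for every $\delta>\frac d2+2$.
\end{theorem}

\begin{theorem}[Exact rate in the energy spaces]\label{th-sharp}
Let $\delta>\frac d2+1$. For large $t$, the supremum of
$\nr{U(t)}_{\EE^{-\delta}}/\nr{U_0}_{\EE^\delta}$ over
$U_0\in\HH^\delta\setminus\{0\}$ lies between two positive multiples of
$t^{-\frac d2-1}m_\delta(t)$, where
\[
m_\delta(t)^2=
\begin{cases}
1&\text{if }\delta>\frac d2+2,\\
\ln t&\text{if }\delta=\frac d2+2,\\
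t^{\frac d2+2-\delta}&\text{if }\delta<\frac d2+2.
\end{cases}
\]
Hence \eqref{royer} fails for $\frac d2+1<\delta\leq\frac d2+2$.
\end{theorem}

The discrepancy with \cite{Royer} comes from one exponent. In the proof of
Proposition 1.7(i) there, the bound for the differentiated kernel contains a
factor $\abs x$ even for the first power of the resolvent. That case therefore
needs a weight of order greater than $\frac d2+1$ instead of $\frac d2$, and the
Hardy inequality used afterwards costs one more power. The later estimates of
\cite{MR}, for damping in the interior, are stated with the norm of $\HH^\delta$.

\subsection{Comparison with the heat equation}

For $(w,v)\in H^1(\omega)\times L^2(\omega)$ let
\[
\ell(w,v)=\frac1{\abs\bd}\Big(\int_\bd w+\frac1a\int_\omega v\Big).
\]
We set
\[
\kappa=\frac{\abs\omega}{a\abs\bd},\qquad
h(x)=\ell\big(U_0(x,\cdot)\big),\qquad
u_\heat(t)=e^{\kappa t\Delta_x}h.
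\]
Up to a constant factor, this is the profile found in \cite{Royer}. The two
theorems above follow from the next one and from the formula for the heat kernel.

\begin{theorem}[Reduction to the heat equation]\label{th-heat}
Let $\delta>\frac d2+1$. There is $C\geq0$ such that for $U_0\in\HH^\delta$ and
$t\geq1$
\begin{align*}
\nr{\jb x^{-\delta}\nabla_yu(t)}_{L^2(\Omega)}
+\nr{\jb x^{-\delta}\partial_tu(t)}_{L^2(\Omega)}
&\leq Ct^{-\frac d2-1}\nr{U_0}_{\EE^\delta},\\
\nr{\jb x^{-\delta}\nabla_x(u-u_\heat)(t)}_{L^2(\Omega)}
&\leq C\big(t^{-\frac d2-\frac32}+t^{-\delta}\big)\nr{U_0}_{\EE^\delta}.
\end{align*}
\end{theorem}

This explains the threshold $\frac d2+2$. For $U_0=(\varphi(x/L),0)$ and $t=L^2$,
the gradient of $u_\heat(t)$ near $x=0$ is in general of size $L^{-1}$, while the
right-hand side of \eqref{royer} is of size $L^{-1}L^{\delta-\frac d2-2}$.

\subsection{Resolvent estimates on the section}

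The Fourier transform in $x$ turns \eqref{wave} into a family of Klein--Gordon
equations on $\omega$. We write $\nr\cdot$ and $\nr\cdot_\bd$ for the norms of
$L^2(\omega)$ and $L^2(\bd)$. For $r\geq0$, let $X_r$ be the space
$H^1(\omega)\times L^2(\omega)$ with the norm
\[
\nr{(w,v)}_{X_r}^2=\nr{\nabla w}^2+\jb r^2\nr w^2+\nr v^2.
\]
For $\rho\in\C$ we set $A_\rho(w,v)=(v,\Delta w-\rho^2w)$, on the domain
\[
\{(w,v)\in H^2(\omega)\times H^1(\omega):\partial_\nu w+av=0\text{ on }\bd\}.
\]
Large real values of $\rho$ correspond to rays almost parallel to the boundary,
which are hardly damped. We avoid these values by following the paths
\[
\gamma_\pm(r)=r\pm i\eta(r),\qquad
\eta(r)=\min\big(\max(r-1,0),1\big),\qquad r\geq0 .
\]
All the spectral information that we need is in the following statement.

\begin{theorem}[Resolvent estimate]\label{th-res}
There are $r_0\in\,]0,1[$ and $c,C>0$ with the following properties.
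\begin{enumerate}[\rm(i)]
\item For $r\in[0,r_0]$ the operator $A_r$ has an algebraically simple eigenvalue
$\lambda_r$, with Riesz projection $\Pi_r$. Both are continuous in $r$, we have
$\Pi_0F=(\ell(F),0)$, and
\[
\nr{\Pi_r-\Pi_0}_{\Lc(X_0)}\leq Cr^2,\qquad
\abs{\lambda_r+\kappa r^2}\leq Cr^4,\qquad
\Re\lambda_r\leq-\tfrac12\kappa r^2.
\]
\item Set $\Pi_r=0$ for $r>r_0$. For every $r\geq0$ the function
\[
\lambda\mapsto\big(\lambda-A_{\gamma_\pm(r)}\big)^{-1}(1-\Pi_r)
\]
extends holomorphically to $Q_\pm=\{\Re\lambda>-c,\ \pm\Im\lambda>-c\}$, where its
norm in $\Lc(X_r)$ is at most $C$.
\end{enumerate}
\end{theorem}

When $r$ is small compared to $\abs\lambda$ the deformation does not help, and
the boundary damping has to be used. This is done with the following inequality.

\begin{theorem}\label{th-obs}
Let $M>0$. There is $C\geq0$ such that if $k\geq1$, $\beta\in\C$,
$\abs\beta\leq Mk$, and $w\in H^2(\omega)$ satisfies $\partial_\nu w=\beta w$ on
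$\bd$, then
\[
\nr{\nabla w}+k\nr w\leq C\big(\nr{(\Delta+k^2)w}+k\nr w_\bd\big).
\]
\end{theorem}

Estimates of this kind are known. On star-shaped domains they follow from the
Rellich identity \cite{Rellich,Melenk}. On general smooth domains they have been
obtained by microlocal methods: see \cite{BLR,LT}, \cite[Theorem 1.8]{BSW} and
\cite[Appendix A]{Royer}. Like Lasiecka and Triggiani \cite{LT}, we remove the
geometric assumption by estimating the tangential gradient on the boundary. In
place of their pseudodifferential argument we apply the Rellich identity once
more, to tangential differences of $w$ in the spirit of Nirenberg's method of
translations \cite{Nirenberg}.

\subsection{Relation to earlier proofs}

The only proof of local energy decay for \eqref{wave} that we know is that of
\cite{Royer}. It estimates the derivatives of all orders of the resolvent on
$\Omega$, up to the real axis. This requires spectral localizations for a
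non-selfadjoint operator, a low frequency expansion, an escape function,
incoming and outgoing estimates for products of resolvents and boundary
operators, and the propagation of a semiclassical measure at the boundary. None
of these is used here. Theorem \ref{th-res} gives \emph{exponential} local decay
for compactly supported data once the mode $\lambda_r$ is removed, and polynomial
weights are then handled by cutting the data at a distance proportional to $t$.

Several ingredients are borrowed. The treatment of low frequencies by the Fourier
transform goes back to Matsumura \cite{Matsumura}, and the isolation of a first
eigenvalue in each fibre is used for periodic damping in \cite{JR}. Complex
deformation of the momentum is a classical tool in the theory of resonances (see
for instance \cite{Nakamura}). The passage from a continued resolvent to local
decay through a cut-off in time is in the manner of Vainberg \cite{Vainberg}. A
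cut-off in time and a Hardy inequality also appear in \cite{Royer}. No result of
these papers is assumed below.

\medskip

Section \ref{sec-general} collects standard facts. In Section \ref{sec-decay} we
deduce Theorems \ref{th-heat}, \ref{th-main} and \ref{th-sharp} from Theorem
\ref{th-res}. The latter is proved in Section \ref{sec-res}, and Theorem
\ref{th-obs} in Appendix \ref{sec-obs}.

\section{General properties}\label{sec-general}

We use elliptic regularity for the Neumann problem \cite[Chapter 2]{Grisvard}: if
$w\in H^1(\omega)$, $\Delta w\in L^2(\omega)$ and $\partial_\nu w\in H^{1/2}(\bd)$,
then $w\in H^2(\omega)$ and
\begin{equation}\label{elliptic}
\nr w_{H^2(\omega)}\lesssim
\nr{\Delta w}+\nr{\partial_\nu w}_{H^{1/2}(\bd)}+\nr w_{H^1(\omega)}.
\end{equation}

\begin{proposition}\label{prop-gen}
Let $r=\Re\rho\geq0$ and $\abs{\Im\rho}\leq1$. Then $A_\rho$ has compact resolvent
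and generates a semigroup with $\nr{e^{tA_\rho}}_{\Lc(X_r)}\leq e^{2t}$. In
particular $\nr{(\lambda-A_\rho)^{-1}}_{\Lc(X_r)}\leq1$ for $\Re\lambda\geq3$.
\end{proposition}

\begin{proof}
For $F=(w,v)$ in the domain, Green's formula gives
$\Re\jb{A_{\jb r}F,F}_{X_r}=-a\nr v_\bd^2$. The equation $(1-A_{\jb r})F=(f,g)$
means
\[
v=w-f,\qquad(-\Delta+\jb r^2+1)w=f+g,\qquad\partial_\nu w+aw=af,
\]
and is solved by the Lax--Milgram theorem and \eqref{elliptic}. By the
Lumer--Phillips theorem, $A_{\jb r}$ generates a contraction semigroup on $X_r$.
Moreover $A_\rho-A_{\jb r}$ is bounded on $X_r$, with norm at most
$\abs{\rho^2-\jb r^2}/\jb r\leq2$. Finally the domain is compactly embedded in
$X_r$.
\end{proof}

We denote by $\hat F$ the unitary Fourier transform in $x$, so that
\[
\nr F_\HH^2=\int_{\R^d}\nr{\hat F(\xi)}^2_{X_{\abs\xi}}\,d\xi,\qquad
\widehat{DF}(\xi)=D_\xi\hat F(\xi),\qquad
D_\xi(w,v):=(i\xi w,\nabla_yw,v).
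\]
The solution of \eqref{wave} is $U(t)=S(t)U_0$, where $S(t)$ is the Fourier
multiplier $e^{tA_{\abs\xi}}$. It is a strongly continuous semigroup on $\HH$, of
norm at most $e^{2t}$. For $R>0$ we set $\Omega_R=\{\abs x<R\}\times\omega$ and
denote by $\HH_R$ the space of elements of $\HH$ which vanish outside $\Omega_R$.

\begin{lemma}\label{lem-energy}
Let $U_0\in\HH$ and $0\leq s\leq t$. Then $\nr{U(t)}_\EE\leq\nr{U_0}_\EE$ and
\[
\nr{DU(t)}_{L^2(\Omega_R)}\leq\nr{DU(s)}_{L^2(\Omega_{R+t-s})}.
\]
If $U_0\in\HH_R$ then $U(t)\in\HH_{R+t}$.
\end{lemma}

\begin{proof}
Let $\psi(t,x)\geq0$ be bounded and Lipschitz, with
$\partial_t\psi+\abs{\nabla_x\psi}\leq0$. For $U_0$ in the domain of the generator,
\[
\frac d{dt}\int_\Omega\psi\abs{DU}^2
=\int_\Omega\Big(\partial_t\psi\,\abs{DU}^2
-2\Re\big(\partial_t\bar u\,\nabla_x\psi\cdot\nabla_xu\big)\Big)
-2a\int_{\partial\Omega}\psi\abs{\partial_tu}^2\leq0.
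\]
By density $\int\psi\abs{DU}^2$ is non-increasing for all $U_0\in\HH$. We take
$\psi=1$, and then let $\psi$ approach the indicator function of
$\{\abs x+t\leq\mathrm{const}\}$ or of $\{\abs x-t\geq R\}$.
\end{proof}

\begin{lemma}[Hardy inequality]\label{lem-hardy}
For $\delta\geq1$ and $U_0\in\HH^\delta$ we have
$\nr{U_0}_{\HH^{\delta-1}}\lesssim\nr{U_0}_{\EE^\delta}$.
\end{lemma}

\begin{proof}
Since $\operatorname{div}(x\jb x^{2\delta-2})\geq d\jb x^{2\delta-2}$, an
integration by parts in $x$ gives
\[
d\,\nr{\jb x^{\delta-1}u_0}^2_{L^2(\Omega)}
\leq2\nr{\jb x^{\delta-1}u_0}_{L^2(\Omega)}\nr{\jb x^\delta\nabla_xu_0}_{L^2(\Omega)}.
\qedhere
\]
\end{proof}

\section{From the resolvent estimate to local energy decay}\label{sec-decay}

In this section we assume Theorem \ref{th-res}. Let $\Pi$ be the Fourier
multiplier $\Pi_{\abs\xi}$. It is bounded on $\HH$ and commutes with $S(t)$. We set
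\[
S_1(t)=S(t)(1-\Pi).
\]
For $r=\abs\xi\leq r_0$, Theorem \ref{th-res}(i) gives
$\nr{D_\xi\Pi_rF}\lesssim r\nr F_{X_0}\leq\nr{D_\xi F}$. With Lemma
\ref{lem-energy} we get
\begin{equation}\label{S1-bounded}
\forall F\in\HH,\ \forall t\geq0,\qquad\nr{S_1(t)F}_\EE\lesssim\nr F_\EE .
\end{equation}

\subsection{Contribution of the non-diffusive part}

\begin{lemma}\label{lem-cont}
For $R\geq1$ and $\Re\lambda>3$, define $T_R(\lambda):\HH_R\to L^2(\Omega_R)$ by
\[
T_R(\lambda)F=\int_0^{+\infty}e^{-\lambda t}\,DS_1(t)F\big|_{\Omega_R}\,dt.
\]
Then $T_R$ extends holomorphically to $\{\Re\lambda>-c\}$, and
$\nr{T_R(\lambda)}\lesssim e^{2dR}$ there, uniformly in $\lambda$ and $R$.
\end{lemma}

\begin{proof}
\stepp Let $F\in\HH_R$ and $G\in L^2(\Omega_R;\C^{d+n+1})$ be smooth in $x$, with
compact support in $\{\abs x<R\}$. Such functions are dense. Their Fourier
transforms are entire, and decay rapidly when the imaginary part of the variable
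stays bounded. For $\Re\lambda>3$, Parseval's formula in polar coordinates gives
\begin{equation}\label{polar}
\int_{\Omega_R}G\cdot T_R(\lambda)F
=\int_{S^{d-1}}\int_{\R_+}
\Big(\hat G(-\rho\theta),\,
D_{\rho\theta}(\lambda-A_\rho)^{-1}(1-\Pi_{\Re\rho})\hat F(\rho\theta)\Big)
\rho^{d-1}\,d\rho\,d\theta,
\end{equation}
where $(\cdot,\cdot)$ is the bilinear pairing of $L^2(\omega)$. On the half-strip
$\Re\rho\geq1$, $\abs{\Im\rho}\leq1$ we have $\Pi_{\Re\rho}=0$, and by Proposition
\ref{prop-gen} the integrand is holomorphic and rapidly decaying in $\rho$. So we
can replace the path $\R_+$ by $\gamma_+$ or by $\gamma_-$.

\stepp Set $z(\xi)=\gamma_\pm(\abs\xi)\xi/\abs\xi$, so that $\abs{z(\xi)-\xi}\leq1$.
By Taylor's formula
\[
\hat F(z(\xi))=\sum_{\alpha\in\N^d}\frac{(-i)^{\abs\alpha}(z(\xi)-\xi)^\alpha}{\alpha!}\,
\widehat{x^\alpha F}(\xi).
\]
Since $\nr{x^\alpha F}_\HH\leq(R+1)^{\abs\alpha}\nr F_\HH$, we obtain
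\[
\Big(\int_{\R^d}\nr{\hat F(z(\xi))}^2_{X_{\abs\xi}}\,d\xi\Big)^{\frac12}
\leq\sum_{\alpha\in\N^d}\frac{\nr{x^\alpha F}_\HH}{\alpha!}\leq e^{d(R+1)}\nr F_\HH .
\]
In the same way the $L^2$ norm of $\hat G(-z(\xi))$ is at most $e^{dR}\nr G_{L^2}$.

\stepp We have $\abs{\gamma_\pm(r)^{d-1}\gamma_\pm'(r)}\lesssim r^{d-1}$, and
$D_{z(\xi)}$ has norm at most $1$ from $X_{\abs\xi}$ to $L^2(\omega)$. By Theorem
\ref{th-res}(ii) and the Cauchy--Schwarz inequality, the integral \eqref{polar}
taken along $\gamma_\pm$ is therefore holomorphic in $\lambda\in Q_\pm$, and bounded
by a constant times $e^{2dR}\nr F_\HH\nr G_{L^2}$. These two functions agree on the
connected set $Q_+\cap Q_-$, because they do so when $\Re\lambda>3$. Since
$Q_+\cup Q_-=\{\Re\lambda>-c\}$, the lemma follows by density.
\end{proof}

We recall the Paley--Wiener theorem \cite[Theorem 1.8.3]{ABHN}. If a holomorphic
function on $\{\Re\lambda>-c\}$, with values in a Hilbert space, has $L^2$ norm at
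most $M$ on each vertical line, then it is the Laplace transform of a function $f$
with $\nr{e^{ct}f}_{L^2(\R_+)}\leq M$.

\begin{proposition}\label{prop-exp}
Uniformly in $R\geq1$, $F\in\HH_R$ and $t\geq0$,
\[
\nr{DS_1(t)F}_{L^2(\Omega_R)}\lesssim e^{2dR-ct}\nr F_\HH .
\]
\end{proposition}

\begin{proof}
We have
\[
\min(t,1)\,S_1(t)F=\int_0^{\min(t,1)}S_1(t-s)S(s)F\,ds.
\]
So for $\Re\lambda>3$ the Laplace transform of $\min(t,1)DS_1(t)F|_{\Omega_{R+1}}$ is
\[
T_{R+1}(\lambda)\tilde F(\lambda),\qquad\text{where}\quad
\tilde F(\lambda)=\int_0^1e^{-\lambda s}S(s)F\,ds.
\]
The function $\tilde F$ is entire, with values in $\HH_{R+1}$ by Lemma
\ref{lem-energy}. By Plancherel's theorem its $L^2$ norm on the vertical lines of
$\{\Re\lambda>-c\}$ is $O(\nr F_\HH)$. Lemma \ref{lem-cont}, the Paley--Wiener
theorem and the injectivity of the Laplace transform give
\[
\int_1^{+\infty}e^{2cs}\nr{DS_1(s)F}^2_{L^2(\Omega_{R+1})}\,ds\lesssim e^{4dR}\nr F_\HH^2 .
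\]
For $t\geq2$ we keep only $s\in[t-1,t]$ and apply Lemma \ref{lem-energy} to the
solution with data $(1-\Pi)F$. For $t\leq2$ we use \eqref{S1-bounded}.
\end{proof}

\begin{proposition}\label{prop-weight}
Let $\delta\geq1$. Uniformly in $U_0\in\HH^\delta$ and $t\geq0$,
\[
\nr{S_1(t)U_0}_{\EE^{-\delta}}\lesssim\jb t^{-\delta}\nr{U_0}_{\EE^\delta}.
\]
\end{proposition}

\begin{proof}
Let $R=1+ct/(4d)$ and $F=\chi(x/R)U_0$, where $\chi\in C_0^\infty(\{\abs x<1\})$ is
equal to $1$ for $\abs x\leq\frac12$. By Lemma \ref{lem-hardy} we have
$\nr F_\HH\lesssim\nr{U_0}_{\EE^\delta}$ and
\[
\nr{U_0-F}_\EE\lesssim
R^{-\delta}\nr{U_0}_{\EE^\delta}+R^{-1}R^{1-\delta}\nr{\jb x^{\delta-1}u_0}_{L^2(\Omega)}
\lesssim R^{-\delta}\nr{U_0}_{\EE^\delta}.
\]
Then by \eqref{S1-bounded} and Proposition \ref{prop-exp}
\begin{align*}
\nr{S_1(t)U_0}_{\EE^{-\delta}}
&\leq R^{-\delta}\nr{S_1(t)U_0}_\EE+\nr{S_1(t)(U_0-F)}_\EE+\nr{DS_1(t)F}_{L^2(\Omega_R)}\\
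&\lesssim\big(R^{-\delta}+e^{-ct/2}\big)\nr{U_0}_{\EE^\delta}.\qedhere
\end{align*}
\end{proof}

\subsection{Contribution of the diffusive part}

From now on $\delta>\frac d2+1$, so that $\jb x^{1-\delta}\in L^2(\R^d)$. By the
Cauchy--Schwarz inequality and Lemma \ref{lem-hardy},
\begin{equation}\label{L1}
\nr h_{L^1(\R^d)}+\sup_\xi\nr{\hat U_0(\xi)}_{X_0}
\lesssim\int_{\R^d}\nr{U_0(x,\cdot)}_{X_0}\,dx\lesssim\nr{U_0}_{\EE^\delta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th-heat}]
We write $U(t)=(u_\heat(t),0)+W(t)+S_1(t)U_0$. With $r=\abs\xi$ we have
\[
\hat W(t,\xi)=\big(e^{t\lambda_r}\Pi_r-e^{-\kappa tr^2}\Pi_0\big)\hat U_0(\xi),
\]
the first term being absent for $r>r_0$. The operator in brackets is
$O(r^2e^{-\kappa tr^2/4})$ in $\Lc(X_0)$. This is clear for $r>r_0$. For $r\leq r_0$
it follows from Theorem \ref{th-res}(i), which gives
$\abs{e^{t\lambda_r}-e^{-\kappa tr^2}}\lesssim tr^4e^{-\kappa tr^2/2}$. By \eqref{L1}
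and Fourier inversion,
\[
\sup_x\nr{W(t,x)}_{X_0}+\sqrt t\,\sup_x\nr{\nabla_xW(t,x)}_{X_0}
\lesssim t^{-\frac d2-1}\nr{U_0}_{\EE^\delta}.
\]
Since $\jb x^{-\delta}\in L^2(\R^d)$ and $u_\heat$ does not depend on $y$, Proposition
\ref{prop-weight} completes the proof.
\end{proof}

It remains to look at $\nabla_xu_\heat$. Let $g_t(x)=xe^{-\abs x^2/(4\kappa t)}$. The
formula for the heat kernel gives $\nabla_xu_\heat(t)=-c_0t^{-\frac d2-1}g_t*h$ for
some constant $c_0>0$. The map $g_t$ is odd, and Lipschitz uniformly in $t$. So by
\eqref{L1}
\begin{equation}\label{moment}
\nabla_xu_\heat(t,x)=c_0t^{-\frac d2-1}\Big(M_t+O\big(\abs x\nr{U_0}_{\EE^\delta}\big)\Big),
\qquad M_t:=\int_{\R^d}g_t\,h.
\end{equation}
With Theorem \ref{th-heat} we get, for $t\geq1$,
\begin{equation}\label{upper}
\nr{U(t)}_{\EE^{-\delta}}\lesssim t^{-\frac d2-1}\big(\nr{U_0}_{\EE^\delta}+\abs{M_t}\big).
\end{equation}

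\begin{proof}[Proof of Theorem \ref{th-main}]
By the trace and Poincar\'e inequalities on $\omega$,
\[
\abs{h(x)}\lesssim\nr{u_0(x,\cdot)}_{L^1(\omega)}+\nr{DU_0(x,\cdot)},
\qquad\text{so}\qquad
\abs{M_t}\lesssim\int_\Omega\abs x\,\abs{u_0}+\nr{U_0}_{\EE^\delta}.
\]
Thus \eqref{main} follows from \eqref{upper} if $t\geq1$, and from Lemma
\ref{lem-energy} if $t\leq1$. Moreover
$\int_\Omega\abs x\abs{u_0}\lesssim\nr{U_0}_{\HH^s}$ for any $s>\frac d2+1$. We can
always take $s=\delta$. If $\delta>\frac d2+2$ we can take $s=\delta-1$, and Lemma
\ref{lem-hardy} gives \eqref{royer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-sharp}]
For fixed $b>0$ and for $t\geq2$, both integrals
\[
\int_{\R^d}\jb x^{4-2\delta}e^{-b\abs x^2/t}\,dx
\qquad\text{and}\qquad
\int_{\R^d}x_1^2\jb x^{2-2\delta}e^{-b\abs x^2/t}\,dx
\]
are comparable to $m_\delta(t)^2$. By the Cauchy--Schwarz inequality and Lemma
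\ref{lem-hardy},
\[
\abs{M_t}\lesssim m_\delta(t)\nr{\jb x^{\delta-1}h}_{L^2(\R^d)}
\lesssim m_\delta(t)\nr{U_0}_{\EE^\delta},
\]
so \eqref{upper} gives the upper bound. For the lower bound at time $t$ we choose
\[
u_0(x,y)=x_1\jb x^{2-2\delta}e^{-\abs x^2/t},\qquad u_1=0.
\]
Then $h=u_0$, so $\abs{M_t}\gtrsim m_\delta(t)^2$. Since
$\abs{\nabla u_0}\lesssim\jb x^{2-2\delta}e^{-\abs x^2/(2t)}$ we also have
$\nr{U_0}_{\EE^\delta}\lesssim m_\delta(t)$. By \eqref{moment} there is a small ball
around $x=0$, independent of $t$, on which
\[
\abs{\nabla_xu_\heat(t,x)}\gtrsim t^{-\frac d2-1}m_\delta(t)\nr{U_0}_{\EE^\delta}.
\]
By Theorem \ref{th-heat}, the weighted norm of $\nabla_x(u-u_\heat)(t)$ is
$o(t^{-\frac d2-1})\nr{U_0}_{\EE^\delta}$ uniformly in $U_0$. The lower bound follows.
\end{proof}

\section{Proof of the resolvent estimate}\label{sec-res}

Complex conjugation exchanges $\lambda-A_\rho$ and $\bar\lambda-A_{\bar\rho}$, so we
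only consider $\gamma_+$. In the first two paragraphs we take
\[
\lambda=\sigma+i\tau\quad(\sigma,\tau\geq0),\qquad
\rho=\gamma_+(r)=r+i\eta,\qquad\zeta=\lambda^2+\rho^2.
\]
Since $0\leq\eta\leq r/2$, we have $\Re\rho^2\geq\frac34r^2$ and
$\Im\zeta=2\sigma\tau+2r\eta\geq0$. The equation $(\lambda-A_\rho)F=(0,\psi)$ means
that $F=(\phi,\lambda\phi)$, where $\phi\in H^2(\omega)$ solves
\begin{equation}\label{scalar}
(-\Delta+\zeta)\phi=\psi\ \text{ on }\omega,\qquad
\partial_\nu\phi+a\lambda\phi=0\ \text{ on }\bd.
\end{equation}
Multiplying by $\bar\phi$ and taking real and imaginary parts, we get
\begin{align}
\nr{\nabla\phi}^2+\Re\zeta\,\nr\phi^2&\leq\nr\psi\nr\phi,\label{re}\\
a\tau\nr\phi_\bd^2+\Im\zeta\,\nr\phi^2&\leq\nr\psi\nr\phi.\label{im}
\end{align}
In \eqref{im} the deformation acts as an interior damping, with the same sign as
the damping at the boundary.

\subsection{Contribution of intermediate frequencies}

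\begin{proposition}\label{prop-inter}
If $(\lambda,r)\neq(0,0)$ then $\lambda-A_\rho$ has a bounded inverse.
\end{proposition}

\begin{proof}
The resolvent is compact, so it is enough to show that $\psi=0$ implies $\phi=0$ in
\eqref{scalar}. If $\tau=0$ then $\Re\zeta>0$ and we use \eqref{re}. If $\tau>0$ then
$\phi=0$ on $\bd$ by \eqref{im}, and hence $\partial_\nu\phi=0$. The extension of
$\phi$ by $0$ is then an $L^2$ solution of $(-\Delta+\zeta)\phi=0$ on $\R^n$. Its
Fourier transform vanishes almost everywhere, so $\phi=0$.
\end{proof}

\subsection{Contribution of high frequencies}

\begin{proposition}\label{prop-high}
For $K=\tau+r$ large enough we have $\nr{(\lambda-A_\rho)^{-1}}_{\Lc(X_r)}\lesssim1$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-gen} we can assume that $\sigma\leq3$.

\stepp We first prove that the solution of \eqref{scalar} satisfies
\begin{equation}\label{scalar-est}
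\nr{\nabla\phi}+K\nr\phi\lesssim\nr\psi.
\end{equation}
Since $\abs\zeta\lesssim K^2$, by \eqref{re} it is enough to estimate $K\nr\phi$. If
$r\geq\tau/2$ then $\eta=1$ and $\Im\zeta\geq2r\gtrsim K$, so \eqref{im} gives the
result. If $r\leq\tau/2$ then $k=\sqrt{-\Re\zeta}$ is comparable to $\tau$ and to
$K$, and $\Im\zeta\lesssim k$. We have $(\Delta+k^2)\phi=i(\Im\zeta)\phi-\psi$. By
Theorem \ref{th-obs} with $\beta=-a\lambda$, and then \eqref{im},
\[
k^2\nr\phi^2\lesssim\nr\psi^2+(\Im\zeta)^2\nr\phi^2+k^2\nr\phi_\bd^2
\lesssim\nr\psi^2+k\nr\psi\nr\phi.
\]
This proves \eqref{scalar-est}.

\stepp Now let $(\lambda-A_\rho)(w,v)=(f,g)$ with $\nr{(f,g)}_{X_r}=1$. Then
$\lambda w=v+f$, and for all $\phi\in H^1(\omega)$
\begin{equation}\label{weak}
\int_\omega\big(\nabla w\cdot\nabla\phi+\rho^2w\phi+\lambda v\phi\big)+a\int_\bd v\phi
=\int_\omega g\phi.
\end{equation}
We multiply by $\lambda$ and eliminate $w$:
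\[
\int_\omega\big(\nabla v\cdot\nabla\phi+\zeta v\phi\big)+a\lambda\int_\bd v\phi
=\int_\omega\big(\lambda g\phi-\nabla f\cdot\nabla\phi-\rho^2f\phi\big).
\]
Let $\phi$ be the solution of \eqref{scalar} with $\psi=\bar v$, which exists by
Proposition \ref{prop-inter}. The left-hand side is then $\nr v^2$, and the
right-hand side is $O(\nr v)$ by \eqref{scalar-est}. Thus $\nr v\lesssim1$ and
$\abs\lambda\nr w\lesssim1$.

Finally we take $\phi=\bar w$ in \eqref{weak}. Since
$\Re\int_\bd v\bar w\geq-\nr f_\bd\nr w_\bd$, the real part gives
\[
\nr{\nabla w}^2+\tfrac34r^2\nr w^2
\leq\nr g\nr w+\abs\lambda\nr v\nr w+a\nr f_\bd\nr w_\bd
\lesssim1+\nr w_{H^1(\omega)}.
\]
We add the inequality $\abs\lambda^2\nr w^2\lesssim1$. As
$r^2+\abs\lambda^2\gtrsim\jb r^2$, we obtain $\nr{\nabla w}+\jb r\nr w\lesssim1$.
\end{proof}

\subsection{Contribution of low frequencies}

\begin{proof}[Proof of Theorem \ref{th-res}]
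\stepp Since $\omega$ is connected, the kernel of $A_0$ is spanned by $e_0=(1,0)$. We
have $\ell(e_0)=1$ and, by Green's formula and the boundary condition,
\begin{equation}\label{ellA}
\ell\big(A_r(w,v)\big)=-\frac{\kappa r^2}{\abs\omega}\int_\omega w.
\end{equation}
In particular $\ell\circ A_0=0$, so $e_0$ is not in the range of $A_0$. Hence the
eigenvalue $0$ is algebraically simple, with Riesz projection $\Pi_0=\ell(\cdot)e_0$.

Let $\varepsilon>0$ be such that $A_0$ has no other eigenvalue in the disc
$\abs\lambda\leq2\varepsilon$. Since $\nr{A_r-A_0}_{\Lc(X_0)}\leq r^2$, the Neumann
series shows that, for $r_0$ small and $r\leq r_0$, the resolvent of $A_r$ is
uniformly bounded on the circle $\abs\lambda=2\varepsilon$, and
\[
\Pi_r:=\frac1{2i\pi}\int_{\abs\lambda=2\varepsilon}(\lambda-A_r)^{-1}\,d\lambda=\Pi_0+O(r^2).
\]
This projection is continuous in $r$ and has rank one. By the decomposition theorem
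for Riesz projections \cite[Theorem III.6.17]{Kato}, $A_r$ has a single eigenvalue
$\lambda_r$ in the disc, and $(\lambda-A_r)^{-1}(1-\Pi_r)$ is holomorphic there. We
apply \eqref{ellA} to the eigenvector $\Pi_re_0=e_0+O(r^2)$ and get
\[
\lambda_r\big(1+O(r^2)\big)=-\kappa r^2\big(1+O(r^2)\big).
\]
This gives (i), after decreasing $r_0$ if necessary.

\stepp For $r\leq r_0$ and $\abs\lambda\leq2\varepsilon$, the bound in (ii) follows from
the maximum principle. On the set
\[
\Sigma=\{(\lambda,r):\Re\lambda\geq0,\ \Im\lambda\geq0,\ r\geq0,\
\abs\lambda\geq\varepsilon\text{ or }r\geq r_0\},
\]
the norm of $(\lambda-A_{\gamma_+(r)})^{-1}$ in $\Lc(X_r)$ is bounded by some $C_0$.
Indeed, Propositions \ref{prop-gen} and \ref{prop-high} cover all but a compact part
of $\Sigma$, on which we use Proposition \ref{prop-inter} and continuity. Let
$c=\frac14\min(\varepsilon,1/C_0)$. If $\lambda\in Q_+$, and if
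$\abs\lambda\geq2\varepsilon$ or $r>r_0$, there is $\lambda'$ with
$(\lambda',r)\in\Sigma$ and $\abs{\lambda-\lambda'}\leq2c$. By the Neumann series the
resolvent exists at $\lambda$ and has norm at most $2C_0$. This proves (ii).
\end{proof}

\appendix

\section{The Helmholtz estimate on the section}\label{sec-obs}

Here we prove Theorem \ref{th-obs}. For $\phi\in H^2(\omega)$ we set
\[
N(\phi)=\nr{\nabla\phi}+k\nr\phi,\qquad
B(\phi)=\nr{(\Delta+k^2)\phi}+k\nr\phi_\bd+\nr{\partial_\nu\phi}_\bd.
\]
Since $\abs\beta\leq Mk$, we have to show that $N(w)\lesssim B(w)$. All implicit
constants depend only on $\omega$ and $M$. We start with two classical consequences
of the Rellich identity \cite{Rellich,Necas}, in which no boundary condition is
imposed.

\begin{lemma}\label{lem-rellich}
For $k\geq1$ and $\phi\in H^2(\omega)$ we have
\begin{align}
N(\phi)&\lesssim B(\phi)+\nr{\nabla\phi}_\bd,\label{R1}\\
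\nr{\nabla\phi}_\bd&\lesssim B(\phi)+N(\phi).\label{R2}
\end{align}
\end{lemma}

\begin{proof}
Let $q$ be a smooth real vector field on $\bar\omega$, and let
$p=k^2\abs\phi^2-\abs{\nabla\phi}^2$. Integration by parts gives
\begin{align*}
2\Re\int_\omega(\Delta\phi+k^2\phi)\,q\cdot\nabla\bar\phi
&=\int_\bd\Big(2\Re\big(\partial_\nu\phi\,q\cdot\nabla\bar\phi\big)+(q\cdot\nu)p\Big)\\
&\quad-\int_\omega\Big(2\Re\sum_{j,l}\partial_jq_l\,\partial_j\phi\,\partial_l\bar\phi
+(\operatorname{div}q)p\Big).
\end{align*}
If $q=\nu$ on $\bd$, the boundary integral is
$2\nr{\partial_\nu\phi}_\bd^2+k^2\nr\phi_\bd^2-\nr{\nabla\phi}_\bd^2$ and the other
terms are $O(BN+N^2)$. This gives \eqref{R2}. With $q(y)=y$ we obtain
\[
2\nr{\nabla\phi}^2+n\int_\omega p=O\big(BN+B^2+\nr{\nabla\phi}^2_\bd\big).
\]
On the other hand, by Green's formula,
\[
k^2\nr\phi^2-\nr{\nabla\phi}^2=\int_\omega p
=\int_\omega(\Delta\phi+k^2\phi)\bar\phi-\int_\bd\partial_\nu\phi\,\bar\phi=O(BN+B^2).
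\]
Hence $N^2\lesssim BN+B^2+\nr{\nabla\phi}_\bd^2$, which gives \eqref{R1}.
\end{proof}

To combine the two inequalities we need a small constant in front of $N$ in
\eqref{R2}. We gain it by applying \eqref{R2} to the difference between $w$ and its
translate along the boundary by a small fraction of the wavelength.

\begin{proof}[Proof of Theorem \ref{th-obs}]
\stepp The boundary condition gives
$\nr{\partial_\nu w}_{H^{1/2}(\bd)}\lesssim k\nr w_{H^1(\omega)}$. So by \eqref{elliptic}
\begin{equation}\label{H2}
\nr w_{H^2(\omega)}+k\nr w_{H^1(\omega)}\lesssim B(w)+kN(w).
\end{equation}

\stepp Let $Y$ be a smooth real vector field on $\bar\omega$, tangent to $\bd$, and let
$\Phi_s$ be its flow. It preserves $\omega$ and $\bd$, and
$\Phi_s=\mathrm{Id}+O(s)$ in $C^2(\bar\omega)$ for $s\in[0,1]$. In particular,
composition with $\Phi_s$ is uniformly bounded on $L^2(\omega)$, $H^1(\omega)$ and
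$L^2(\bd)$. We set $w_s=w\circ\Phi_s-w\in H^2(\omega)$. Since $Y$ commutes with its
flow, we have in $H^1(\omega)$
\begin{equation}\label{flow}
w_s=\int_0^s(Yw)\circ\Phi_\sigma\,d\sigma=s\,Yw+\int_0^sYw_\sigma\,d\sigma.
\end{equation}
The first equality gives $N(w_s)\lesssim s\nr w_{H^2(\omega)}+sk\nr w_{H^1(\omega)}$. By
the chain rule and the trace theorem,
\[
\nr{\Delta(w\circ\Phi_s)-(\Delta w)\circ\Phi_s}
+\nr{\partial_\nu(w\circ\Phi_s)-(\partial_\nu w)\circ\Phi_s}_\bd
\lesssim s\nr w_{H^2(\omega)},
\]
so $B(w_s)\lesssim B(w)+s\nr w_{H^2(\omega)}$. We apply \eqref{R2} to $w_s$ and use
\eqref{H2}:
\[
\forall s\in[0,1],\qquad\nr{\nabla w_s}_\bd\lesssim B(w)+skN(w).
\]
We also have $\nr{w_s}_\bd\lesssim\nr w_\bd\leq B(w)/k$. Let $\varepsilon\in\,]0,1]$.
Taking the trace of \eqref{flow} with $s=\varepsilon/k$, we obtain
\begin{equation}\label{tangential}
\nr{Yw}_\bd\leq\frac{\nr{w_s}_\bd}s+\sup_{0\leq\sigma\leq s}\nr{Yw_\sigma}_\bd
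\lesssim\frac{B(w)}\varepsilon+\varepsilon N(w),
\end{equation}
with a constant which depends on $Y$ but not on $\varepsilon$.

\stepp Let $q$ be a smooth extension of $\nu$ to $\bar\omega$. The $n$ vector fields
$Y_j=\partial_j-q_j\,q\cdot\nabla$ are tangent to $\bd$, and
$\partial_jw=Y_jw+\nu_j\partial_\nu w$ on $\bd$. By \eqref{R1} and \eqref{tangential},
\[
N(w)\lesssim B(w)+\sum_{j=1}^n\nr{Y_jw}_\bd
\lesssim\frac{B(w)}\varepsilon+\varepsilon N(w).
\]
For $\varepsilon$ small enough the last term is absorbed by the left-hand side, and
the theorem is proved.
\end{proof}

\end{document}
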